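\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\sc Large Deviations for\\ Monochromatic Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Large Deviation principle for the local statistics of monochromatic random waves on any closed manifold, when the spectral window at frequency $\lambda$ is much wider than $\lambda^{1/3}$. The speed is the dimension of the window and the rate function is explicit and universal. The upper bound holds for single eigenspaces too. As a consequence we find exact exponential rates for the excursion volume and the level set volume of Random Spherical Harmonics and Arithmetic Random Waves. At nonzero levels, on a fixed interval around the mean, these rates are those of the $L^2$ norm of the field. For the excursion volume at high levels this remains true on the whole lower tail, while on the two-sphere it fails far in the upper tail.
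\end{abstract}

\section{Introduction and general framework}

\subsection{Monochromatic random waves}

Gaussian superpositions of Laplace eigenfunctions with nearly equal frequencies are the usual model for high-energy eigenfunctions. Much is known about the means and the typical fluctuations of their geometric functionals; see the survey \cite{W}. Deviations of the same order as the mean are known in several cases to be exponentially unlikely \cite{NS,Ro,Pr}. As far as we know, neither the value nor the existence of the exponential rate has been established for these functionals. This is the problem we address.

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$. Write $dx$ for its volume normalized to have mass one, and $\|\cdot\|$ for the norm of $L^2(dx)$. Let $\lambda\to\infty$ along a sequence and let $0\le\eta=o(\lambda)$. Denote by $\mathcal E$ the span of the real solutions of $\Delta e+\mu^2e=0$ with $\mu\in[\lambda-\eta,\lambda]$, and by $N$ its dimension. The \emph{monochromatic random wave} is
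\[
f:=\frac1{\sqrt N}\sum_{i=1}^N\xi_ie_i,
\]
where $(e_i)$ is an $L^2$-orthonormal eigenbasis of $\mathcal E$ and the $\xi_i$ are independent standard Gaussian variables. For $\eta=0$ we get Random Spherical Harmonics on the round sphere and Arithmetic Random Waves on the torus $\R^d/\mathbb Z^d$.

\subsection{Notation}

We give $\mathcal E$ the Euclidean norm $|v|^2:=N\|v\|^2$, so that the law $\gamma$ of $f$ is standard Gaussian. Relative entropy is written $H(\cdot|\gamma)$.

A \emph{frame} is an isometry $p:\R^d\to T_xM$. The measure $dp$ is $dx$ times Haar probability measure on the fibres. For a function $v$ on $M$ set
\[
v_p(y):=v(\exp_x(py/\lambda)),\qquad y\in\R^d .
\]
For smooth $v$, the \emph{empirical field} $L(v)$ is the law of $v_p$ under $dp$. It belongs to the space $\mathcal P$ of probability measures on $C^\infty(\R^d)$, which carries the weak topology. We write $U$ for a generic element of $C^\infty(\R^d)$.

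Let $\sigma$ be the uniform probability on the unit sphere $\Sph\subset\R^d$, and let $K(y):=\int e^{i\theta\cdot y}d\sigma(\theta)$. For an even $w\ge0$ in $L^1(\sigma)$, $G_w$ is the centred stationary Gaussian field with spectral measure $w\,d\sigma$. Thus $G_1$ is Berry's random wave. For a finitely supported real measure $\alpha$ and a kernel $C$ we write $U(\alpha)=\int U\,d\alpha$ and $C(\alpha,\alpha)=\iint C\,d\alpha\,d\alpha$. Finally, $\phi$ and $\Phi$ are the standard Gaussian density and distribution function, and
\[
J(s):=\tfrac12(s-1-\log s)
\]
is the rate function of $\|f\|^2$ at speed $N$.

\section{Main results}

\begin{condition}\label{cond}
$\E[f_p(y)f_p(y')]\to K(y-y')$ locally uniformly with all derivatives, uniformly in $p$.
\end{condition}

This forces $N\to\infty$. It holds on every $M$ when $\eta\to\infty$ \cite{H,SW}. It also holds for Random Spherical Harmonics in every dimension, and for Arithmetic Random Waves along any sequence on which the lattice points equidistribute. We call the ensemble \emph{wide} if $\eta/\lambda^{1/3}\to\infty$, or if $M$ is flat and $\eta\to\infty$.

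\begin{definition}
A \emph{pair} $(w,F)$ consists of a random even $w\ge0$ in $L^1(\sigma)$ and a random solution of $\Delta F+F=0$ on $\R^d$, such that $F$ is stationary given $w$, and $(w\circ r,F\circ r)$ has the law of $(w,F)$ for each $r\in O(d)$. It \emph{represents} the law of $F+G_w$, where $G_w$ is independent of $F$ given $w$. Set
\[
\mathcal C(w,F):=\E\int_\Sph J(w)\,d\sigma+\frac12\E[F(0)^2],
\]
and let $I(P)\in[0,\infty]$ be the infimum of $\mathcal C$ over the pairs representing $P\in\mathcal P$.
\end{definition}

\begin{theorem}\label{main}
The function $I$ is convex, has compact level sets and vanishes only at the law of $G_1$.

\emph{(i)} Under Condition \ref{cond}, for every closed $\mathcal F\subset\mathcal P$,
\[
\limsup N^{-1}\log\PP(L(f)\in\mathcal F)\le-\inf_{\mathcal F}I.
\]

\emph{(ii)} If the ensemble is wide, then also, for every open $\mathcal O\subset\mathcal P$,
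\[
\liminf N^{-1}\log\PP(L(f)\in\mathcal O)\ge-\inf_{\mathcal O}I.
\]
\end{theorem}

Fix $u\in\R$. Fix also $\delta>0$ smaller than the volume $\delta_d$ of the Euclidean ball with first Dirichlet eigenvalue one. We consider
\[
A_0(f):=\int_M\mathbf 1_{\{f\ge u\}}dx,\qquad
A_1(f):=\frac{\mathcal H^{d-1}(\{f=u\})}{\lambda\operatorname{Vol}M},
\]
\[
A_2(f):=\frac{\#\{\text{nodal domains of volume}\ge\delta\lambda^{-d}\}}{\lambda^d\operatorname{Vol}M}.
\]
\emph{Whenever $A_1$ or $A_2$ appears, $M$ is the round sphere or the torus.} If $\eta=0$, the Faber--Krahn inequality shows that $A_2$ counts all nodal domains for large $\lambda$.

Let $Z_R$ be the number of $t\in[0,R]$ with $U(t,0,\dots,0)=u$, let $D$ be the nodal domain of $U$ containing the origin, and let $\kappa:=\int|\theta_1|d\sigma$. For $I(P)<\infty$ put
\[
A_0(P):=P(U(0)\ge u),\quad A_1(P):=\kappa^{-1}\E_P[Z_1],\quad
A_2(P):=\E_P\big[|D|^{-1}\mathbf 1_{\{D\text{ bounded}\}}\big].
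\]

\begin{corollary}\label{cor}
Let $j\in\{0,1,2\}$. For wide ensembles, $A_j(f)$ satisfies a Large Deviation principle with speed $N$ and convex good rate function
\[
I_j(a):=\inf\{I(P):A_j(P)=a\}.
\]
The upper bound holds under Condition \ref{cond} alone.
\end{corollary}

The next theorem evaluates the rates, and it covers single eigenspaces. The values of $A_0$ and $A_1$ for Berry's wave with variance $s$ are
\[
a_0(s):=1-\Phi(u/\sqrt s),\qquad a_1(s):=\frac{e^{-u^2/(2s)}}{\pi\kappa\sqrt d}.
\]
Negative levels follow by replacing $f$ with $-f$.

\begin{theorem}\label{norm}
Assume Condition \ref{cond} and let $j\in\{0,1\}$.

\emph{(a)} If $u>0$, there is $\varepsilon=\varepsilon(u,d)>0$ such that
\begin{align}
\lim N^{-1}\log\PP\big(A_j(f)\ge a_j(s)\big)&=-J(s),&&1<s<1+\varepsilon,\label{up}\\
\lim N^{-1}\log\PP\big(A_j(f)\le a_j(s)\big)&=-J(s),&&1-\varepsilon<s<1.\label{low}
\end{align}

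\emph{(b)} If $u\ge(1+\sqrt5)/2$ and $j=0$, then \eqref{low} holds for all $s\in(0,1)$.

\emph{(c)} If $u=0$, there is $c=c(d)>0$ such that, for all $t>0$,
\[
\limsup N^{-1}\log\PP\big(|A_j(f)-a_j(1)|\ge t\big)\le-ct .
\]
\end{theorem}

In cases (a) and (b), the cheapest way to produce the deviation is therefore to change the norm of $f$. This does not hold for all deviations.

\begin{proposition}\label{phase}
Let $u>0$. For wide ensembles, and for Random Spherical Harmonics on the two-sphere, every sufficiently large $s$ satisfies
\[
\liminf N^{-1}\log\PP\big(A_0(f)\ge a_0(s)\big)\ge-\tfrac23J(s).
\]
\end{proposition}

\begin{remark}[What is not proved]
For ensembles that are not wide, single eigenspaces included, we match the upper bound only in the ranges of Theorem \ref{norm}(a) and (b). The full principle remains open for them. We do not treat the Euler--Poincar\'e characteristic, nor the nodal domains of volume below $\delta\lambda^{-d}$ that may occur when $\eta>0$.
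\end{remark}

\section{Outline of the paper}

\subsection{On the proofs}

Cammarota, Marinucci and Rossi \cite{CMR} showed that, at nondegenerate levels, the Lipschitz--Killing Curvatures of Arithmetic Random Waves are governed by their second Wiener chaos, and that this component is a multiple of $\|f\|^2-1$. Their idea has two parts: the geometry only sees quadratic statistics of the coefficients, and symmetry reduces these to the norm. We carry both parts to the exponential scale.

The first part becomes the following statement. After a change of measure of entropy $O(N)$, the field is locally described by a conditional mean and a conditional covariance.

\begin{proposition}\label{P1}
Assume Condition \ref{cond}. Let $\nu_\lambda$ be laws on $\mathcal E$ with finite moments of all orders. If $\int L(v)\,d\nu_\lambda(v)\to P$, then $I(P)\le\liminf H(\nu_\lambda|\gamma)/N$.
\end{proposition}

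Conversely, every pair can be realized in a wide window.

\begin{proposition}\label{P2}
If the ensemble is wide and $I(P)<\infty$, there are Gaussian laws $\nu_\lambda$ on $\mathcal E$ such that $L(v)\to P$ in $\nu_\lambda$-probability and $\limsup H(\nu_\lambda|\gamma)/N\le I(P)$.
\end{proposition}

The second part becomes an expansion whose remainder is controlled by the cost.

\begin{proposition}\label{P3}
Let $j\in\{0,1\}$. There is $C_0=C_0(u,d)$ such that, for $s\in[\frac12,\frac32]$ and every pair of finite cost representing a law $P$,
\[
\Big|A_j(P)-a_j(s)-a_j'(s)\,\E\int(w-s)\,d\sigma\Big|\le C_0\,\mathcal C(w/s,F).
\]
\end{proposition}

For $d=2$, the numbers $a_0'(1)$ and $a_1'(1)$ are the second chaos coefficients $c_2(u)$ and $\sqrt2\,c_1(u)$ of \cite{CMR}.

\subsection{Discussion}

\subsubsection{Previous work}

Nazarov and Sodin \cite{NS} proved exponential concentration of the nodal count on the two-sphere and showed that the speed $N$ is the right one. Rozenshein \cite{Ro} and Priya \cite{Pr} extended the concentration to other eigenfunction ensembles. Muirhead and Wigman \cite{MW} studied the balance of excursion volumes down to small scales. Moderate Deviation principles were obtained by Macci, Rossi and Todino \cite{MRT} for nodal lengths, and in \cite{CMR} for Lipschitz--Killing Curvatures. The latter reach $o(\sqrt{\log N})$ standard deviations, whereas Theorem \ref{norm}(a) concerns order $\sqrt N$ standard deviations.

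The process-level principle of Donsker and Varadhan \cite{DV} requires a spectral density and has the volume as its speed. Here the limiting spectral measure is singular, and $N$ is much smaller than the rescaled volume $\lambda^d$.

\subsubsection{Some more remarks}

\begin{remark}[On the tools]
The empirical field is the local weak limit used by Bourgain \cite{Bo} and Ingremeau \cite{In} for deterministic eigenfunctions. Conditioning on a weak Gaussian observation to control the covariance is Eldan's decomposition \cite{El}, in the form given by El Alaoui and Montanari \cite{EM}. Backhausz and Szegedy \cite{BS} used entropy and Gaussian smoothing to prove local Gaussianity of eigenvectors of random regular graphs. The trace inequality in \S\ref{s:cost} is of Berezin--Lieb type, and \S\ref{s:cov} is a Szeg\H o-type argument. The new steps are Lemmas \ref{stat} and \ref{gauss}, in which the curvature of $\Sph$ makes the conditional fluctuations locally stationary and Gaussian.
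\end{remark}

\begin{remark}[On Berry's cancellation]
At $u=0$ we have $a_j'\equiv0$. The rate function then grows at least linearly away from the mean. At nonzero levels it is smooth and starts quadratically. This is how the cancellation of the second chaos appears at the exponential scale.
\end{remark}

\subsection{Plan}

In \S\ref{s:proofs} we deduce the main results from Propositions \ref{P1}--\ref{P3}. These are proved in \S\ref{s:P1}, \S\ref{s:P2} and \S\ref{s:P3}. The Appendix contains the approximations of $A_1$ and $A_2$.

\section{Proofs of the main results}\label{s:proofs}

\subsection{Local limits}

\begin{lemma}\label{loc}
\emph{(a)} For $v\in L^2(M)$ and $y\in\R^d$, $\int v_p(y)^2dp=\|v\|^2$. For $v\in\mathcal E$, $\int\|v_p\|^2_{C^n(B_R)}dp\le C_{n,R}\|v\|^2$.

\emph{(b)} Take finitely many random $v^i\in\mathcal E$ with $\E\|v^i\|^2$ bounded, and an independent frame $p$. Then $(v^i_p)_i$ is tight, and every limit is jointly stationary and isotropic and consists of solutions of $\Delta U+U=0$. The same holds jointly with kernels $\sum_i u_{i,p}(y)u_{i,p}(y')$, where $u_i\in\mathcal E$ and $\E\sum_i\|u_i\|^2$ is bounded. For these the equation holds in each variable.

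\emph{(c)} For fixed $\alpha$, $\int v_p(\alpha)^2dp=(K(\alpha,\alpha)+o(1))\|v\|^2$ uniformly in $v\in\mathcal E$.
\end{lemma}

\begin{proof}
The identity in (a) is the invariance of Liouville measure. The bound follows from $\|\nabla^nv\|\le C_n\lambda^n\|v\|$ and Sobolev's inequality, and it gives tightness.

Isotropy is exact. Parallel transport of $p$ along the geodesic to $\exp_x(pz/\lambda)$ preserves $dp$. It changes the rescaled chart by a map that converges smoothly to translation by $z$, so limits are stationary. The equation follows from $\|(\lambda^{-2}\Delta+1)v\|\le2(\eta/\lambda)\|v\|$, because the rescaled metric converges to the Euclidean one.

For (c), let $\|v\|=1$. By the same arguments, the kernels $\int v_p(y)v_p(y')dp$ are precompact. Each limit is invariant under Euclidean motions, solves the Helmholtz equation and equals one at the origin. It is therefore $K(y-y')$.
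\end{proof}

We use twice the following form of the entropy inequality:
\begin{equation}\label{tilt}
\nu_\lambda(B_\lambda)\to1\quad\Longrightarrow\quad
\liminf N^{-1}\log\gamma(B_\lambda)\ge-\limsup H(\nu_\lambda|\gamma)/N.
\end{equation}
The entropy inequality applied to $|v|^2/4$ also gives
\begin{equation}\label{energy}
\E_\nu\|v\|^2\le4H(\nu|\gamma)/N+2\log2 .
\end{equation}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
A mixture of pairs is a pair, so $I$ is convex. If the costs of a sequence of pairs tend to zero, then $\E\int|w-1|d\sigma\to0$ and $\E F(0)^2\to0$. Hence $I$ vanishes only at the law of $G_1$.

Let $P_k\to P$ with $I(P_k)\le h$. Apply Proposition \ref{P2} to each $P_k$ on the torus with $\eta=\sqrt\lambda$, take a diagonal sequence, and apply Proposition \ref{P1}. This gives $I(P)\le h$, so the level sets are closed. They are tight, because $\E_PU(0)^2\le C(1+I(P))$ and no partial derivative of a stationary Helmholtz field has a larger second moment than the field.

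Let $\mathcal F$ be closed and convex, and let $\nu_\lambda$ be $\gamma$ conditioned on $\{L(v)\in\mathcal F\}$. Then $H(\nu_\lambda|\gamma)=-\log\PP(L(f)\in\mathcal F)$ and $\int L\,d\nu_\lambda\in\mathcal F$. Along a subsequence on which the entropy is $O(N)$, these averages are tight by \eqref{energy} and Lemma \ref{loc}. Proposition \ref{P1} then proves (i) for $\mathcal F$.

Every point of $\mathcal P$ has a base of closed convex neighbourhoods and $I$ is lower semicontinuous, so (i) follows for compact sets. By Lemma \ref{loc}(a), $L(f)$ lies in a fixed compact set when $\|f\|^2\le s$. The complementary event has probability at most $e^{-NJ(s)}$ for $s>1$. This exponential tightness gives (i) in general.

Part (ii) follows from Proposition \ref{P2} and \eqref{tilt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $I(P)<\infty$, then $U(0)$ has no atoms under $P$. Hence $Q\mapsto Q(U(0)\ge u)$ is continuous at $P$. The contraction principle only needs continuity on $\{I<\infty\}$, and it transfers each of the two bounds separately. This settles $j=0$. For $j=1,2$, use Lemma \ref{approx} and the approximate contraction principle \cite[Theorem 4.2.23]{DZ}, to which the same two remarks apply. Convexity holds because $A_j$ is affine.
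\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
By Corollary \ref{cor}, $A_j(f)\to a_j(1)$ in probability at every level. Thus $A_j\to a_j(s')$ under the law of $\sqrt{s'}f$, whose entropy is $NJ(s')$. For $u>0$ the function $a_j$ is strictly increasing. Applying \eqref{tilt} and letting $s'\to s$ from the appropriate side gives the lower bounds in \eqref{up} and \eqref{low} for every $s$.

For the upper bounds we use $J(w)=J(s)+J'(s)(w-s)+J(w/s)$. Let $u>0$ and $\beta:=J'(s)/a_j'(s)$. Proposition \ref{P3} gives
\[
\mathcal C(w,F)\ge J(s)+\beta\big(A_j(P)-a_j(s)\big)+(1-C_0|\beta|)\,\mathcal C(w/s,F).
\]
The number $\beta$ has the sign of $s-1$ and tends to zero as $s\to1$. For $s$ close to one, we conclude that $I(P)\ge J(s)$ whenever $A_j(P)$ lies in the relevant half-line. This proves (a).

For $u=0$, Proposition \ref{P3} with $s=1$ gives $|A_j(P)-a_j(1)|\le C_0I(P)$. This proves (c).

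For (b), fix $s\in(0,1)$ and put
\[
b:=\frac{1-s}u,\qquad \beta:=\frac{b\sqrt s}{\phi(u/\sqrt s)},\qquad
\Psi(x,r):=J(r^2)+\frac{(x-b)^2}2+\beta\,\Phi\Big(\frac{x-u}r\Big).
\]
The hypothesis on $u$ gives $u-b\ge u-1/u\ge1$. The function $\Psi$ is coercive on $\R\times(0,\infty)$. With $\tau=(u-x)/r$, its critical points satisfy
\[
r(b-x)=\beta\phi(\tau),\qquad 1-r^2=\beta\tau\phi(\tau).
\]
The point $(0,\sqrt s)$ is a solution.

At any solution, $\tau r-(u-b)=b-x>0$. Hence $\tau>0$, $r<1$ and $\tau>1$. Moreover $1-r^2=\tau r\,(\tau r-u+b)$. This last equation makes $r$ a strictly decreasing function of $\tau$. The equation $1-r^2=\beta\tau\phi(\tau)$ makes $r$ strictly increasing for $\tau>1$. So the critical point is unique, and $\Psi\ge\Psi(0,\sqrt s)$.

Take a pair of finite cost and let $s_w:=\int w\,d\sigma$. The mean of $F$ is constant and solves the Helmholtz equation, so it is zero. By Jensen's inequality,
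\[
\mathcal C(w,F)+\beta A_0(P)\ge\E\,\Psi\big(F(0),\sqrt{s_w}\big)-b^2/2\ge J(s)+\beta a_0(s).
\]
Therefore $A_0(P)\le a_0(s)$ implies $I(P)\ge J(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phase}]
Let $\vartheta$ be a uniform angle and $\xi$ an independent standard Gaussian variable. As $A,s\to\infty$,
\[
\PP(A\cos\vartheta+\xi\ge u)=\frac12-\frac u{\pi A}+O(A^{-3}),\qquad
a_0(s)=\frac12-\frac u{\sqrt{2\pi s}}+O(s^{-3/2}).
\]
Put $E=3s/5$ and $A_*=2\sqrt{E/\pi}$. For large $s$ and all $A\ge A_*$, the first quantity exceeds the second by a positive amount independent of $A$. Also $E/2<\frac23J(s)$.

For wide ensembles take $w=1$ and $F(y)=A_*\cos(\theta\cdot y+\vartheta)$, with $\theta$ uniform on $\Sph$. The cost is $E/\pi<E/2$, and Corollary \ref{cor} applies.

On the two-sphere, in degree $\ell$, shift $f$ by the zonal harmonic $\sqrt{E(2\ell+1)}\,P_\ell(\cos t)$, where $t$ is the colatitude. The entropy is $NE/2$. By Laplace's formula, the shift is asymptotically a rapidly oscillating cosine of amplitude $2\sqrt{E/(\pi\sin t)}\ge A_*$. So the mean of $A_0$ has a limit larger than $a_0(s)$. Its variance tends to zero, as one sees by approximating the indicator with Lipschitz functions and using the Gaussian Poincar\'e inequality. Now apply \eqref{tilt}.
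\end{proof}

\section{Conditional fluctuations: proof of Proposition \ref{P1}}\label{s:P1}

Passing to a subsequence, assume that $H(\nu_\lambda|\gamma)/N\to h<\infty$. Let $v$ have law $\nu_\lambda$. By \eqref{energy}, $\E\|v\|^2\le E_0$ for some constant $E_0$.

\subsection{A noisy observation}

For $T>0$, and with $f$ independent of $v$, define
\[
Y:=v+\sqrt T f,\qquad m:=\E[v|Y],\qquad \Gamma:=\operatorname{Cov}(v|Y).
\]
Let $q$ be the density of $Y$ and let $t=1/T$. We use the standard identities for the Gaussian channel (see \cite{El,EM}):
\begin{equation}\label{channel}
\nabla\log q=\frac{m-Y}T,\qquad \nabla m=\frac\Gamma T,\qquad
\frac d{dt}\E\tr\Gamma=-\E\tr\Gamma^2 .
\end{equation}
Fix $T_0\ge1$. Since $0\le\E\tr\Gamma\le NE_0$, the third identity provides $T=T_\lambda\in[T_0,2T_0]$ with
\begin{equation}\label{HS}
\E\tr\Gamma^2\le2T_0E_0N .
\end{equation}

The mutual information of $v$ and $Y$ is at most $\E|v|^2/(2T)$. The conditional differential entropy of $v$ is at most $\frac12\E\log\det(2\pi e\Gamma)$. Their sum bounds the differential entropy of $v$. As $\E|v|^2=\E|m|^2+\E\tr\Gamma$, we get
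\begin{equation}\label{ent}
\frac12\E\|m\|^2+\frac1N\E\tr J(\Gamma)\le\frac{H(\nu_\lambda|\gamma)}N+\frac{E_0}{2T_0}.
\end{equation}

Let $k_{p,y}\in\mathcal E$ represent the functional $v\mapsto v_p(y)$, and set
\[
C_p(y,y'):=\langle\Gamma k_{p,y},k_{p,y'}\rangle .
\]
Take $p$ random and independent of everything else. By Lemma \ref{loc}(b), along a subsequence $T_\lambda\to T$ and
\[
(v_p,Y_p,m_p,C_p)\longrightarrow(U,Y,m,C)\quad\text{in law}.
\]
From now on $Y$ and $m$ denote these limits, unless they carry an index $p$ or appear inside $\|\cdot\|$. The field $U$ has law $P$. By Condition \ref{cond}, $Y=U+\sqrt T\,G_1$ with $G_1$ independent of $U$.

Lemma \ref{loc}(a) gives $\int|\Gamma k_{p,y}|^2dp=\tr\Gamma^2/N$. Hence each $C_p(y,y')$ is bounded in $L^2$, by \eqref{HS}.

The squared norm of the map $v\mapsto v_p$ from $(\mathcal E,|\cdot|)$ to $L^2(B_R)$ converges, uniformly in $p$, to the norm of the operator with kernel $K(y-y')$ on $L^2(B_R)$. That norm is $O(R)$ for $R\ge1$, by the trace inequality $\int|\hat g|^2d\sigma\lesssim R\|g\|_{L^2}^2$ for $g$ supported in $B_R$. Applying this to the vector $\Gamma k_{p,0}$ yields
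\begin{equation}\label{AH}
\E\int_{B_R}C(0,y)^2dy\lesssim R,\qquad R\ge1 .
\end{equation}
Implicit constants in this section may depend on $T_0$ and $E_0$.

\subsection{The local covariance}

The law of $C$ is invariant under translations. We now show that each realization is invariant as well.

\begin{lemma}\label{stat}
Almost surely $C(y,y')=\int e^{i\theta\cdot(y-y')}c(\theta)\,d\sigma(\theta)$ for an even $c\ge0$ in $L^1(\sigma)$.
\end{lemma}

\begin{proof}
Choose a real Schwartz function $\chi\not\equiv0$ with $\hat\chi$ supported in $B_1$, and set
\[
C_R(y,y'):=\chi(y/R)\chi(y'/R)C(y,y').
\]
The kernel $C$ is tempered and solves the Helmholtz equation in each variable. Hence $\hat C_R$ is supported in $\Sph_R\times\Sph_R$, where $\Sph_R$ is the $1/R$-neighbourhood of $\Sph$. Stationarity in law and \eqref{AH} give $\E\iint C_R^2\lesssim R^{d+1}$.

Fix $y_0$ and put $X(z)=C(z+y_0,z)$ and $X_R(z)=C_R(z+y_0,z)$. Up to a constant factor,
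\[
\hat X_R(\zeta)=\int\hat C_R(\theta,\zeta-\theta)e^{i\theta\cdot y_0}d\theta .
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\int|\nabla X_R|^2\lesssim\sup_\zeta\Big(|\zeta|^2\,|\Sph_R\cap(\zeta-\Sph_R)|\Big)\iint C_R^2 .
\]
The intersection always has volume $O(1/R)$, and it is empty for $|\zeta|>4$. For $|\zeta|\ge\varepsilon$, the directions of its points lie in a slab of width $O(1/(\varepsilon R))$, so its volume is $o(1/R)$ uniformly. The supremum is therefore $o(1/R)$, and $\E\int|\nabla X_R|^2=o(R^d)$.

The field $X$ is stationary and square integr-able. Differentiating the cutoff gives
\[
R^d\,\E|\nabla X(0)|^2\lesssim\E\int|\nabla X_R|^2+O(R^{d-2}).
\]
So $X$ is constant. It follows that $C$ is a real positive definite function of $y-y'$, hence the Fourier transform of an even finite measure $\mu$ on $\Sph$.

Let $\mu_R$ be a mollification of $\mu$ at scale $1/R$. By \eqref{AH} and Fatou's lemma, $\liminf R^{-1}\int\mu_R^2<\infty$ almost surely. If $Q\subset\Sph$ is compact and $\sigma(Q)=0$, its $1/R$-neighbourhood has volume $o(1/R)$. The Cauchy--Schwarz inequality then gives $\mu(Q)=0$.
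\end{proof}

Set $\bar c:=\E[c\,|\,Y,m]$ and $\bar C:=\E[C\,|\,Y,m]$. The triple $(Y,m,C)$ is stationary and translations fix $C$. Thus $\bar c$ is measurable with respect to the translation-invariant $\sigma$-field $\mathcal I$ of $(Y,m)$. In particular $(\bar c,m)$ is a pair.

\begin{lemma}\label{gauss}
The pair $(\bar c,m)$ represents $P$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and write $k_{p,\alpha}=\int k_{p,y}\,d\alpha(y)$. For $r\in[0,1]$ set
\[
W:=Y(\alpha)-m(\alpha),\qquad \mathbf e_r:=\exp\big(i\,m(\alpha)+irW\big).
\]
Let $\Psi$ be a smooth bounded function, with bounded gradient, of finitely many values of $Y$ and $m$. Before taking the limit, integrate by parts against $q$ in the direction $k_{p,\alpha}$, using the first two identities in \eqref{channel}. Then average over $p$ and let $\lambda\to\infty$. All terms are bounded in $L^2$, so we obtain
\begin{equation}\label{stein}
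\E[W\mathbf e_r\Psi]=i\,\E\Big[\big(rTK(\alpha,\alpha)+(1-r)C(\alpha,\alpha)\big)\mathbf e_r\Psi\Big]+\E[\mathbf e_r\,\partial\Psi].
\end{equation}
Here $\partial\Psi$ is the derivative of $\Psi$ when $Y$ moves in the direction $TK(\alpha,\cdot)$ and $m$ moves in the direction $C(\alpha,\cdot)$.

Apply \eqref{stein} to the translates of $\Psi$ by $z\in B_R$, and average over $z$. The last term tends to zero as $R\to\infty$, by the decay of $K$ and \eqref{AH}. By the mean ergodic theorem, the averages of $\Psi$ converge in $L^2$ to $\E[\Psi|\mathcal I]$. Such conditional expectations are dense in $L^2(\mathcal I)$. Since $\mathbf e_r$ is a function of $(Y,m)$, we may replace $C$ by $\bar C$, and we conclude that
\[
\E[W\mathbf e_r|\mathcal I]=i\big(rTK(\alpha,\alpha)+(1-r)\bar C(\alpha,\alpha)\big)\,\E[\mathbf e_r|\mathcal I].
\]
This is a linear differential equation for $r\mapsto\E[\mathbf e_r|\mathcal I]$. Solve it on $[0,1]$ and take expectations:
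\[
\E\,e^{iY(\alpha)}=e^{-TK(\alpha,\alpha)/2}\,\E\big[e^{i\,m(\alpha)-\bar C(\alpha,\alpha)/2}\big].
\]
The left side also equals $e^{-TK(\alpha,\alpha)/2}\,\E\,e^{iU(\alpha)}$. After cancelling the common factor, we see that $U$ and $m+G_{\bar c}$ have the same finite-dimensional laws.
\end{proof}

\subsection{The cost}\label{s:cost}

Let $K(\alpha,\alpha)=1$ and $k=k_{p,\alpha}$, so that $|k|\to1$ uniformly in $p$. Jensen's inequality gives
\[
J\big(\langle\Gamma k,k\rangle/|k|^2\big)\le\langle J(\Gamma)k,k\rangle/|k|^2 .
\]
Average over $p$, apply Lemma \ref{loc}(c) to the eigenvectors of the nonnegative operator $J(\Gamma)$, and use Fatou's lemma. This yields
\[
\E\,J\Big(\int|\hat\alpha|^2c\,d\sigma\Big)\le\liminf N^{-1}\E\tr J(\Gamma).
\]
By the Stone--Weierstrass theorem we can choose $\alpha_n$ so that the probability measures $|\hat\alpha_n|^2d\sigma$ concentrate at two antipodal points $\pm\theta_0$. The functions $r\mapsto\int|\hat\alpha_n(\theta)|^2c(r\theta)\,d\sigma$ then converge to $c(r\theta_0)$ in $L^1(O(d))$. The law of $c$ is isotropic. Hence Fatou's lemma and Jensen's inequality give
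\[
\E\int J(\bar c)\,d\sigma\le\E\int J(c)\,d\sigma\le\liminf N^{-1}\E\tr J(\Gamma).
\]
Also $\E\,m(0)^2\le\liminf\E\|m\|^2$. By \eqref{ent} and Lemma \ref{gauss},
\[
I(P)\le\mathcal C(\bar c,m)\le h+\frac{E_0}{2T_0}.
\]
Letting $T_0\to\infty$ proves Proposition \ref{P1}.\qed

\section{Realizing a pair: proof of Proposition \ref{P2}}\label{s:P2}

A \emph{test function} is a bounded Lipschitz function $\Psi$ of finitely many point values. Test functions generate the topology on compact subsets of $\mathcal P$. By \eqref{energy} and Lemma \ref{loc}(a), an entropy bound $O(N)$ keeps $L(v)$ in a compact set with probability close to one.

By a diagonal argument, it is therefore enough to prove the following. Fix a pair of finite cost representing $P$, finitely many test functions and $\varepsilon>0$. Then there are Gaussian laws with entropy at most $N(\mathcal C(w,F)+\varepsilon+o(1))$, under which each $\int\Psi\,dL(v)$ is within $\varepsilon$ of $\int\Psi\,dP$ with probability tending to one. Note that $v\mapsto\int\Psi\,dL(v)$ is Lipschitz on $L^2(M)$, uniformly in $\lambda$, by Lemma \ref{loc}(a).

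Truncate $w$ to $[1/n,n]$, which lowers the cost. Then approximate it in $L^1$ by a function of $w$ with finitely many values. With arbitrarily small errors in the cost and in the represented law, we may thus assume that $w=b_j^2$ with probability $\pi_j$, where each $b_j$ is an even polynomial that is positive on $\Sph$. We restore isotropy by a uniform random element of $O(d)$. Let $Q_j$ be the law of $F$ given the type $j$, before this rotation. It is stationary.

Choose disjoint open sets $M_j$ of measure $\pi_j$, each a finite union of coordinate patches carrying a smooth frame field $p(x)$. Let $\varepsilon'>0$ be small.

\subsection{The covariance}\label{s:cov}

Choose $\chi_j\in C_c^\infty(M_j)$ with $0\le\chi_j\le1$, equal to one on $M_j$ outside a set of measure $\varepsilon'$. On the unit tangent bundle define
\[
b(x,p(x)\theta):=1+\sum_j\chi_j(x)\big(b_j(\theta)-1\big).
\]
This function is smooth, is an even polynomial in the direction, and takes values in some interval $[b_-,b_+]\subset(0,\infty)$. Let $B=\sum_k\lambda^{-2k}B_{2k}$ be a finite sum in which $B_{2k}$ is a real symmetric differential operator of order $2k$, independent of $\lambda$, and the principal symbols add up to $b$ on unit vectors. By Condition \ref{cond}, $(Bf)_p$ converges in law to the Gaussian field with spectral density $b(x,p\,\cdot)^2$.

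Let $\Pi$ be the orthogonal projection onto $\mathcal E$. For $v\in\mathcal E$ we have $\|Bv\|\lesssim\|v\|$ and $\|[\Delta,B]v\|\lesssim\lambda\|v\|$. If the frequency $\mu_i$ of $e_i$ is at distance at least $D_0$ from both ends of the window, then $(\Delta+\mu_i^2)Be_i=[\Delta,B]e_i$ gives
\[
\|(1-\Pi)Be_i\|\lesssim1/D_0 .
\]
By Weyl's law with remainder $O(\lambda^{d-1})$ \cite{H}, the other indices number $O((1+D_0)\lambda^{d-1})$, whereas $N\asymp\eta\lambda^{d-1}$. Since $\eta\to\infty$,
\[
\|(1-\Pi)B\Pi\|_{HS}^2=o(N).
\]
The same holds for each power of $B$. By induction, $\|\Pi B^n\Pi-(\Pi B\Pi)^n\|_{HS}^2=o(N)$. Therefore
\[
N^{-1}\tr(\Pi B\Pi)^n=\E\int fB^nf\,dx+o(1)\longrightarrow\int b^n,
\]
where the last integral is with respect to normalized Liouville measure.

The operators $\Pi B\Pi$ are uniformly bounded, so their eigenvalue distributions converge to the law of $b$. Let $\tilde B$ be obtained from $\Pi B\Pi$ by truncating its eigenvalues to $[b_-,b_+]$. Then
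\begin{equation}\label{B}
\E\|\tilde Bf-Bf\|^2\to0,\qquad
\frac1N\tr J(\tilde B^2)\to\sum_j\pi_j\int J(b_j^2)\,d\sigma+O(\varepsilon').
\end{equation}

\subsection{The mean}

Since the ensemble is wide, we can choose $\varrho\to0$ with $\varrho\eta\to\infty$ and, unless $M$ is flat, $\lambda\varrho^2/\eta\to0$. Cover each $M_j$, up to measure $\varepsilon'$, by disjoint coordinate cubes $Q$ of side $\varrho$. Take cutoffs $0\le\chi_Q\le1$ supported at distance of order $\varrho$ from $\partial Q$, equal to one outside a fraction $\varepsilon'$ of $Q$, and satisfying $|\nabla^n\chi_Q|\lesssim_{\varepsilon'}\varrho^{-n}$.

Let $y_Q$ be normal coordinates at the centre of $Q$, in the frame $p(\cdot)$. Let the fields $F_Q$ be independent, with law $Q_j$ when $Q\subset M_j$. With $\lambda_*=\lambda-\eta/2$, set
\[
g(x):=\sum_Q\chi_Q(x)F_Q\big(\lambda_*y_Q(x)\big).
\]
Stationarity gives $\E\|g\|^2\le\E F(0)^2$. In normal coordinates the metric is Euclidean up to $O(\varrho^2)$. Hence
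\[
\big(\E\|(\Delta+\lambda_*^2)g\|^2\big)^{1/2}\lesssim\lambda^2\varrho^2+\lambda/\varrho=o(\lambda\eta),
\]
where the first term is absent if $M$ is flat. Every frequency $\mu$ outside the window satisfies $|\mu^2-\lambda_*^2|\gtrsim\lambda\eta$. Therefore
\begin{equation}\label{g}
\E\|g-\Pi g\|^2\to0 .
\end{equation}

\subsection{Conclusion}

Take $g$ independent of $f$. Given $g$, the Gaussian Poincar\'e inequality bounds the variance of $\int\Psi\,dL(\Pi g+\tilde Bf)$ by $O(1/N)$. By \eqref{B} and \eqref{g}, its conditional mean differs by $o(1)$ in probability from
\[
\int\E_f\,\Psi\big(g_p+(Bf)_p\big)\,dp .
\]
Up to a constant, this is a sum over the cubes of independent terms of size $O(\varrho^d)$. Its variance thus tends to zero.

Let $x\in M_j$ lie outside the exceptional sets, and let $p=p(x)r$. Then $g_p+(Bf)_p$ is asymptotically distributed as $(F_j+G_{b_j^2})\circ r$, with $F_j$ of law $Q_j$. So the mean of the last display is $\int\Psi\,dP+O(\varepsilon')+o(1)$.

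By Markov's inequality, $\|g\|^2\le\E F(0)^2+\varepsilon'$ with probability bounded below. We may therefore fix deterministic realizations of $g$ that satisfy this bound and for which the preceding approximations hold. Let $\nu_\lambda$ be the law of $\Pi g+\tilde Bf$. Then
\[
\frac{H(\nu_\lambda|\gamma)}N=\frac{\|\Pi g\|^2}2+\frac{\tr J(\tilde B^2)}N\le\mathcal C(w,F)+O(\varepsilon')+o(1).
\]
Taking $\varepsilon'$ small proves Proposition \ref{P2}.\qed

\section{Second chaotic components: proof of Proposition \ref{P3}}\label{s:P3}

We condition on $w$ and write
\[
s_w=\int w\,d\sigma,\qquad t_w=\int\theta_1^2w\,d\sigma,\qquad \epsilon_w=\int|w-s|\,d\sigma .
\]
The function $J(\cdot/s)$ dominates a convex function of $|\cdot-s|$ that is quadratic near zero and linear at infinity. By Jensen's inequality,
\begin{equation}\label{hub}
\min(\epsilon_w,\epsilon_w^2)\lesssim\int J(w/s)\,d\sigma .
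\end{equation}

The variables $G_w(0)$ and $\partial_1G_w(0)$ are independent, with variances $s_w$ and $t_w$. By Rice's formula \cite[Chapter 3]{AW}, the conditional value of $A_j$ given $w$ is
\[
A_j^w=\E\big[\psi_j(F(0),\partial_1F(0),s_w,t_w)\,\big|\,w\big],
\]
where, with $\xi$ standard Gaussian,
\[
\psi_0(x,y,s',t')=\Phi\Big(\frac{x-u}{\sqrt{s'}}\Big),\qquad
\psi_1(x,y,s',t')=\frac1{\kappa\sqrt{s'}}\,\phi\Big(\frac{x-u}{\sqrt{s'}}\Big)\,\E|y+\sqrt{t'}\xi| .
\]
Note that $\psi_j(0,0,s,s/d)=a_j(s)$. Let $\ell_1,\ell_2$ be the derivatives of $\psi_j$ in $s'$ and $t'$ at this point. Then $\ell_1+\ell_2/d=a_j'(s)$.

Suppose first that $\epsilon_w\le1/(4d)$. Then $s_w$ and $t_w$ lie in a compact subset of $(0,\infty)$. The error in the first-order Taylor expansion of $\psi_j$ at $(0,0,s,s/d)$ is $O(x^2+y^2+\epsilon_w^2)$. For $|y|\le1$ this holds because the second derivatives are bounded. For $|y|>1$ it holds because $|\psi_j|\lesssim|y|$.

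Given $w$, the field $F$ is a stationary Helmholtz field. So $F(0)$ and $\partial_1F(0)$ are centred, and the second moment of the latter is at most that of the former. Using \eqref{hub}, we obtain
\begin{equation}\label{taylor}
\big|A_j^w-a_j(s)-\ell_1(s_w-s)-\ell_2(t_w-s/d)\big|\lesssim\int J(w/s)\,d\sigma+\E[F(0)^2|w].
\end{equation}

Suppose next that $\epsilon_w>1/(4d)$. We have $A_0^w\le1$, and $A_1^w\le11/\kappa$ by Remark \ref{bounded}. The left side of \eqref{taylor} is then $O(\epsilon_w)$, and \eqref{taylor} follows again from \eqref{hub}.

Take expectations in \eqref{taylor}. Isotropy gives $\E t_w=\E s_w/d$, so the two linear terms combine into $a_j'(s)\,\E(s_w-s)$. This proves Proposition \ref{P3}.\qed

\appendix
\section{Level sets and nodal domains: technical lemmas}

\begin{lemma}\label{approx}
Assume Condition \ref{cond} and let $j\in\{1,2\}$. There are maps $A_{j,R}:\mathcal P\to\R$, continuous at every point of $\{I<\infty\}$, such that $A_{j,R}\to A_j$ uniformly on the level sets of $I$ and, for every $\varepsilon>0$,
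\[
\lim_{R\to\infty}\limsup_\lambda N^{-1}\log\PP\big(|A_j(f)-A_{j,R}(L(f))|>\varepsilon\big)=-\infty .
\]
\end{lemma}

\begin{proof}
If a pair has finite cost, then $w>0$ almost everywhere. Given the pair, $(U,\nabla U)$ is thus nondegenerate at each point. By Bulinskaya's lemma \cite{AW}, almost surely $U$ has no singular zeros, and it crosses the level $u$ transversally along a given line.

\emph{The case $j=1$.} Set
\[
A_{1,R}(P):=(\kappa R)^{-1}\E_P\min(Z_R,11R).
\]
Transversality gives the required continuity. By the Crofton--Santal\'o formula, $A_1(f)=(\kappa R)^{-1}\int Z_R\,dL(f)$ almost surely.

Write $g(t)=U(t,0,\dots,0)$ and $M_R=\sum_{k\ge1}2^{-k}\sup_{[0,R]}|g^{(k)}|$. If $Z_R\ge k$, the interpolation remainder formula gives
\[
|g(0)-u|\le\frac{R^k}{k!}\sup_{[0,R]}|g^{(k)}|\le(2eR/k)^kM_R .
\]
Since $4e<11$, it follows that $(Z_R-11R)_+\le\log_2^+(M_R/|g(0)-u|)$.

If $g$ is stationary with spectrum in $[-1,1]$, then $\E g^{(k)}(0)^2\le\E g(0)^2$ for all $k$. Hence $\E M_R\lesssim R\,(\E g(0)^2)^{1/2}$ for $R\ge1$, and
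\begin{equation}\label{zeros}
\E(Z_R-11R)_+\lesssim\log\big(2+R\,(\E g(0)^2)^{1/2}\big)+\E\log^+\frac1{|g(0)-u|}.
\end{equation}
For a law represented by a pair, the last term is $O(1+\E\log^+(1/s_w))=O(1+\mathcal C(w,F))$. This gives uniform convergence on level sets.

The bound \eqref{zeros} also applies to $L(f)$. Indeed, the geodesic flow preserves Liouville measure, and on the sphere and the torus the restriction of $f$ to a geodesic has frequencies at most $\lambda$. With $\Lambda:=\int_M\log^+(1/|f-u|)\,dx$, we get
\[
0\le A_1(f)-A_{1,R}(L(f))\lesssim R^{-1}\big(\log(2+R\|f\|)+\Lambda\big).
\]
On these two spaces the evaluation vectors $k_x$ have unit length and satisfy $N\int k_x\otimes k_x\,dx=\mathrm{Id}$. The geometric Brascamp--Lieb inequality \cite{Ba} then states that
\[
\E\exp\Big(N\int\psi(f(x))\,dx\Big)\le\big(\E\,e^{\psi(\xi)}\big)^N
\]
for bounded continuous $\psi$ and a standard Gaussian $\xi$. By monotone convergence,
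\[
\E\,e^{N\Lambda/2}\le\big(\E\max(1,|\xi-u|^{-1/2})\big)^N\le C^N .
\]
Together with the chi-square tail of $\|f\|^2$, this proves the exponential estimate.

\emph{The case $j=2$.} Let $\omega:[0,\infty]\to[0,1]$ be continuous and nonincreasing, equal to one on $[0,1]$ and to zero on $[2,\infty]$. For $0<\delta'<\delta_d$ put
\[
A^{\delta'}_{2,R}(P):=\E_P\Big[\omega(\operatorname{diam}D/R)\,|D|^{-1}\mathbf 1_{\{|D|\ge\delta'\}}\Big].
\]
A bounded nodal domain of a Helmholtz solution has volume at least $\delta_d$. If there are no singular zeros, such a domain is stable under small perturbations. Hence $A^{\delta'}_{2,R}$ is continuous at each point of $\{I<\infty\}$, and its value there does not depend on $\delta'$. We take $A_{2,R}:=A^\delta_{2,R}$.

Slice $M$ by $O(\lambda/R)$ level sets of the coordinate functions, so that every connected set of diameter at least $R/(2\lambda)$ meets a slice. After a rational parametrization, the sign of $f$ on a slice is that of a polynomial of degree $O(\lambda)$ in $d-1$ variables. The complement of its zero set has $O(\lambda^{d-1})$ components \cite{Wa}. So there are $O(\lambda^d/R)$ nodal domains of diameter at least $R/(2\lambda)$.

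For $\delta'<\delta<\delta''<\delta_d$, it follows deterministically that
\[
A^{\delta''}_{2,R}(L(f))-o(1)\le A_2(f)\le A^{\delta'}_{2,R}(L(f))+C/R+o(1).
\]
By Theorem \ref{main}(i), the difference $A^{\delta'}_{2,R}(L(f))-A^{\delta''}_{2,R}(L(f))$ exceeds any fixed positive number only with superexponentially small probability. This proves the exponential estimate.

Finally, every $P$ with $I(P)<\infty$ is a limit of empirical fields on the torus, by Proposition \ref{P2}. The same count then gives $0\le A_{2,R'}(P)-A_{2,R}(P)\le C/R$ for $R'\ge R$. Letting $R'\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{bounded}
Apply \eqref{zeros} conditionally on $w$, divide by $R$ and let $R\to\infty$. This shows that $\E[Z_1|w]\le11$ for every pair of finite cost.
\end{remark}

\end{document}
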